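# The exact cost of universal communication over channels with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lomnitz and Feder showed that a feedback system can asymptotically match every fixed block code over an unknown causal channel. They left open how fast this can be done, and whether their fading-memory condition can be weakened. For alphabets of sizes $a$ and $b$, we show that the minimax redundancy against codes of length $k$, after $N$ uses of an arbitrary causal channel, is
$$\min\Big\{\log a,\ \Big(1-\frac{\log N}{k\log ab}\Big)^{+}\log b\Big\}+o(1).$$
One horizon-free scheme with vanishing feedback rate attains this for all $k$ and $N$ simultaneously. It also attains the iterated-finite-block capacity under a weaker memory condition. The "wide-sense" condition proposed by Lomnitz and Feder turns out to be insufficient.

## 1. Known results and what is new

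The input and output alphabets $\mathcal X,\mathcal Y$ have sizes $a,b\ge2$. Logarithms are base 2.

**Known results.** To my knowledge, the best result for general channels is Theorem 1 of Lomnitz and Feder [1]. It gives fixed-horizon schemes, with feedback and common randomness, that approach two benchmarks:

- the arbitrary-finite-block capacity $C_{\rm AFB}$ of every causal channel;
- the iterated-finite-block capacity $C_{\rm IFB}$ of every fading-memory channel.

The competing codes have fixed length and no feedback, and the theorem gives no rate of convergence.

The appendix of [1] asks for the time $n^*(k,\delta)$ needed to reach redundancy $\delta$ against length-$k$ codes. It argues heuristically that $n^*\gtrsim(ab)^k$ for small $\delta$, and notes that no comparable upper bound is known.

More is known for special channels, following [5, 6]. For an arbitrary sequence of memoryless channels, the capacity of the time-averaged channel is attained with redundancy $O((\log^2N/N)^{1/4})$ [2]. For additive channels with an individual noise sequence, $n^*$ is about $a^k$ for small $\delta$ [3], and finite-state feedback schemes can be matched [4]. Recent related papers treat other models: invertible channels with a known noise set [7], selection among stationary Gaussian channels [8], and known game-theoretic channels [9].

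**New results.**

1. A finite-time guarantee, uniform over all causal channels, block lengths and times (Theorem 1). It implies the theorem of [1], allows the competing length to grow with $N$, and extends to competing codes that use feedback.
2. A matching converse (Theorem 3). Together they give $n^*(k,\delta)=(ab)^{k(1-\delta/\log b)+o(k)}$ for $0<\delta<\log\min(a,b)$.
3. Redundancy $O(N^{-1/2}\log^{3/2}N)$ for fixed $k$, improving the exponent $1/4$ of [2] (Theorem 5).
4. Universality under a weaker memory condition (Corollary 2), and a counterexample to the weakening proposed in [1] (Theorem 6).

**Ideas used.** Rateless random coding with a decoding threshold is used as in [2, 3, 6]. The betting interpretation goes back to Kelly [10]. The learning rule is a constrained form of Exp4 [11], with implicit exploration as analysed by Neu [12] and interleaving to handle delay [13]. The memory condition is modelled on the $\bar d$-continuity of Gray and Ornstein [14].

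## 2. Definitions and statements

### Channels and schemes

A *causal channel* is a consistent family of laws $P(y^n|x^n)$. A *history* of length $t$ is a pair $\sigma=(x^t,y^t)$ with $P(y^t|x^t)>0$. Write $W^k_\sigma(y|x)$ for the law of the next $k$ outputs after $\sigma$, given the next $k$ inputs. The $i$-th *$k$-block* consists of times $(i-1)k+1,\dots,ik$.

As in [1], the transmitter holds an infinite bit string. The terminals share randomness independent of it and have a noiseless feedback link. The channel sees only its inputs. The receiver appends bits to an estimate, whose length at time $N$ is $B_N$. The scheme *delivers $z$ bits* by time $N$ if $B_N\ge z$ and the first $\lceil z\rceil$ bits are correct.

The positive results hold for every message. The negative results use a uniform message, and allow unlimited feedback and knowledge of $N$.

### Codes

We treat two modes together.

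- In *word mode*, $\mathcal C_k=\mathcal X^k$. This is the setting of [1].
- In *tree mode*, the transmitter sees each output before its next input. Here $\mathcal C_k$ consists of the trees $c=(c_j:\mathcal Y^{j-1}\to\mathcal X)_{j\le k}$.

Words are constant trees. Let $c(y)$ be the input string that $c$ sends along the output string $y$, and put $W(y|c)=W(y|c(y))$. Let $C(W)$ be the Shannon capacity of $W$ with input alphabet $\mathcal C_k$.

A *$k$-code* consists of $M$ elements of $\mathcal C_k$ and a decoder $\mathcal Y^k\to[M]$. Its rate is $R=(\log M)/k$. Following [1], it has two error probabilities over $n$ blocks.

- The *IFB error* is the average block error probability when the code is used in the first $n$ blocks with independent uniform messages.
- The *AFB error* is the same average, but with each block preceded by its worst history.

The capacity $C_{\rm IFB}$ (respectively $C_{\rm AFB}$) is the supremum of the $R$ with the following property. For every $p>0$ there is $k$ such that, for all large $n$, some $k$-code without feedback has rate at least $R$ and IFB (respectively AFB) error at most $p$ over $n$ blocks.

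Let $\psi(p)$ be the binary entropy of $\min(p,1/2)$. A $k$-code with rate $R$ and error $p$ has *net rate*
$$\rho=(1-p)R-\psi(p)/k .$$

### The benchmark

Let $I$ be a finite set of $k$-blocks. Let $\mathcal V_k(I)$ be the set of averages $|I|^{-1}\sum_{i\in I}V_i$, where each $V_i$ is a mixture of the $W^k_\sigma$ over histories of length $(i-1)k$. Define
$$\Psi_k(I)=|I|\min_{V\in\mathcal V_k(I)}C(V),\qquad C_{k,N}=\frac1N\Psi_k\big(\{1,\dots,\lfloor N/k\rfloor\}\big),$$
with $\Psi_k(\emptyset)=0$. These quantities depend only on the channel and the mode. Finally, put
$$K_N=\frac{\log N}{\log ab},\qquad \Delta(k,N)=\min\{\log a,\ (1-K_N/k)^+\log b\}.$$

### Memory conditions

A channel has *fading memory* [1] if for every $h>0$ there is $L$ with the following property. After any history, of any length $t$, the law of the outputs from time $t+L+1$ on is within $L_1$ distance $h$ of a law depending only on $t$ and the inputs after time $t$.

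For two laws on $\mathcal Y^q$, let $\bar d$ be the least expected fraction of differing coordinates over all couplings. Put
$$\phi(q,n)=\frac1n\sum_{i=1}^n\ \max_{\sigma,\sigma',x}\ \bar d\big(W^q_\sigma(\cdot|x),W^q_{\sigma'}(\cdot|x)\big),$$
where $\sigma,\sigma'$ have length $(i-1)q$ and $x\in\mathcal X^q$. Call the channel *forgetful* if $\lim_q\limsup_n\phi(q,n)=0$.

Under fading memory, coupling the last $q-L$ outputs gives
$$\phi(q,n)\le L/q+h. \tag{1}$$
So fading-memory channels are forgetful. The converse fails: take the binary channel that adds $X_1$ to its input at square times and is noiseless otherwise.

### Results

**Theorem 1.** Fix $\epsilon\in(0,1)$ and either mode. There is one scheme such that, on every causal channel, the following holds with probability at least $1-\epsilon$. No bit is ever decoded wrongly, and for all $N\ge4$ and $k\ge1$,
$$\frac{B_N}{N}\ \ge\ C_{k,N}-\Delta(k,N)-O\Big(\frac{\log\log N}{\log N}\Big).$$
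The constant depends only on $a,b,\epsilon$. In word mode, the feedback rate around time $N$ is $O(1/\log N)$. It can be kept below any prescribed positive rate throughout, at the cost of a larger constant.

**Corollary 2.** Statements (a)–(c) hold on the event in Theorem 1.

(a) Take any codes with lengths $k_N=o(N)$ and rates $R_N$ whose AFB errors over $\lfloor N/k_N\rfloor$ blocks tend to 0. Then $B_N/N\ge R_N-\Delta(k_N,N)-o(1)$. Also $\liminf B_N/N\ge C_{\rm AFB}$.

(b) On a fading-memory channel, the first assertion of (a) also holds with IFB errors, for codes without feedback.

(c) On a forgetful channel, $\liminf B_N/N\ge C_{\rm IFB}$.

(d) Let $P=\int P_z\,\nu(dz)$ be any mixture of forgetful channels, and let $\delta>0$. The scheme delivers $(C_{\rm IFB}(P)-\delta)N$ bits by time $N$ with probability at least $1-\epsilon-o(1)$.

Part (d) covers every channel $Y_t=f_t(X_{t-L},\dots,X_t,Z_t)$ with an arbitrary noise process $Z$. This includes the "coin toss" channel that [1] gives as an example outside its theorem.

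**Theorem 3.** Let $N\ge k\ge2$. For every scheme there are a causal channel and a $k$-code without feedback such that:

- the code has rate at least $\Delta(k,N)-O((\log k)/k)$, with a constant depending only on $a,b$;
- its error probability is at most $4/k$ in every block, after every history;
- the scheme delivers $\log k$ bits by time $N$ with probability at most $4/k$.

Fix $\epsilon\in(0,1)$. Let ${\rm Red}(k,N)$ be the infimum of the $\delta$ for which some scheme has the following property. For every causal channel and every $k$-code, it delivers $(\rho-\delta)N$ bits by time $N$ with probability at least $1-\epsilon$. Here $\rho$ is the net rate for the AFB error over $\lfloor N/k\rfloor$ blocks. Let $n^*(k,\delta)$ be the least $n$ such that ${\rm Red}(k,N)\le\delta$ for all $N\ge n$.

The AFB error is the appropriate one for a uniform statement, because the "password" channels of [1, 3], cut off at time $N$, have fading memory. The two errors coincide on channels that act independently on $k$-blocks.

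**Corollary 4.** In either mode, ${\rm Red}(k,N)=\Delta(k,N)+o(1)$ as $k\to\infty$, uniformly in $N\ge k^2$. For $0<\delta<\log\min(a,b)$,
$$n^*(k,\delta)=(ab)^{\,k(1-\delta/\log b)+o(k)}.$$

**Theorem 5.** Fix $k$, $\epsilon\in(0,1)$ and a feedback rate $r_f\in(0,1]$. There is a word-mode scheme such that, on every causal channel, with probability at least $1-\epsilon$ no bit is ever wrong and, for all $N\ge2$,
$$\frac{B_N}{N}\ge C_{k,N}-O\bigg(\sqrt{\frac{k(ab)^k}{r_fN}}\ \log^{3/2}\frac N\epsilon\bigg).$$
The constant depends only on $a,b$.

For a sequence of memoryless channels, $C_{1,N}$ is the capacity of the time-averaged channel. Up to logarithms, Theorem 5 then meets the $N^{-1/2}$ lower bound obtained in the idealized model of [2, §III].

Following the proposal in [1], say that a channel has *wide-sense fading memory* if for every $h>0$ there is $L$ with the following property. For every $n$, two input sequences that agree from time $n-L$ on give laws of $(Y_t)_{t\ge n}$ within $L_1$ distance $h$.

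**Theorem 6.** Let $a=b=2$ and $\epsilon<1/2$. No sequence of schemes $(\mathcal S_N)$ has the following property: for every wide-sense fading-memory channel and every $\delta>0$, for all large $N$, $\mathcal S_N$ delivers $(C_{\rm IFB}-\delta)N$ bits by time $N$ with probability at least $1-\epsilon$.

## 3. The benchmark dominates block codes

For $V\in\mathcal V_k(I)$ we have $C(V)\le k\log b$. Also $V(y|c)\le a^kQ(y)$, where $Q=a^{-k}\sum_xV(\cdot|x)$ is a probability distribution. Hence $C(V)\le k\log a$, and
$$0\le\Psi_k(I)\le k|I|\log\min(a,b). \tag{2}$$
Capacity is convex in the channel, so for disjoint $I,I'$,
$$\Psi_k(I\cup I')\le\Psi_k(I)+\Psi_k(I'). \tag{3}$$

**Lemma 7.** Put $\omega(z)=2\psi(z)+2z\log b$.

(i) If a $k$-code has net rate $\rho$ for its AFB error over $n$ blocks, then $\Psi_k([n])\ge nk\rho$.

(ii) Let $k$ divide $q$. If a $k$-code without feedback has net rate $\rho$ for its IFB error over $nq/k$ blocks, then $\Psi_q([n])\ge nq\,[\rho-\omega(\phi(q,n))]$.

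*Proof.* (i) Error probability is linear in the channel. So on every $V\in\mathcal V_k([n])$ it is at most the AFB error. Fano's inequality gives $C(V)\ge k\rho$.

(ii) Run the code on the channel. Let $V_i^*$ be the mixture of the $W^q_\sigma$ under the resulting law of the history before the $i$-th $q$-block, and let $V^*=n^{-1}\sum_iV^*_i$.

Feed $V^*$ a concatenation $X$ of $q/k$ independent uniform codewords. The error probabilities of these $q/k$ messages average to the IFB error. Independence, Fano's inequality and concavity of $\psi$ give $I(X;Y)\ge q\rho$.

Now take any $V\in\mathcal V_q([n])$ and write $\phi=\phi(q,n)$. Mixing couplings shows that $\bar d(V(\cdot|x),V^*(\cdot|x))\le\phi$ for every $x$. The same bound holds for the two output laws under the input $X$.

If $Y,Y'$ are coupled to differ in an expected fraction at most $\phi$ of their coordinates, then
$$H(Y)-H(Y')\le\sum_jH(Y_j|Y'_j)\le q[\psi(\phi)+\phi\log b].$$
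Applying this to the output entropy and to the conditional entropies gives $C(V)\ge q\rho-q\,\omega(\phi)$. ∎

**Proof of Corollary 2, assuming Theorem 1.**

(a) Apply Lemma 7(i). The rates $R_N$ are bounded by that lemma and (2), so the net rates are $R_N-o(1)$. For the assertion about $C_{\rm AFB}$, note that $\Delta(k,N)=0$ for fixed $k$ and large $N$.

(b) If $k_N\le K_N$, let $q_N$ be the largest multiple of $k_N$ not exceeding $K_N$. Otherwise let $q_N=k_N$. Then $q_N\to\infty$, $q_N=o(N)$ and $\Delta(q_N,N)=\Delta(k_N,N)$. The IFB error over the first $q_N\lfloor N/q_N\rfloor$ symbols still tends to 0. Apply (1), Lemma 7(ii), and Theorem 1 at length $q_N$.

(c) Fix $R<C_{\rm IFB}$ and $p>0$, and take $k$ from the definition of $C_{\rm IFB}$. Choose a multiple $q$ of $k$ with $\limsup_n\phi(q,n)<p$. Lemma 7(ii) gives
$$C_{q,N}\ge(1-p)R-\psi(p)-\omega(p)-o(1). \tag{4}$$
Apply Theorem 1, then let $p\to0$ and $R\to C_{\rm IFB}$.

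(d) Take $k$ for rate $R<C_{\rm IFB}(P)$ and error $p^2$. Choose a multiple $q$ of $k$ such that $\limsup_n\phi_z(q,n)<p$ on a set of $\nu$-measure greater than $1-p$.

Let $n=\lfloor N/q\rfloor$ be large. By Fatou's lemma and Markov's inequality, there is a set of $z$ of measure at least $1-2p$ on which $\phi_z(q,n)\le p$ and the code for $nq/k$ blocks has IFB error at most $p$ on $P_z$. On this set (4) holds uniformly, and Theorem 1 is uniform in the channel. The law of the scheme's run on $P$ is the mixture of its laws on the $P_z$. Let $p\to0$. ∎

## 4. The scheme within one epoch

Consider an epoch of $n$ channel uses that begins with $T+1$ *frames* of length $F$. Let $\mathcal K$ be a set of block lengths such that every frame contains a complete $k$-block for every $k\in\mathcal K$. Let $d\ge1$ be an integer with $(ab)^d\le n$, and write $k'=\min(k,d)$. Let $I_k(\tau)$ be the set of $k$-blocks that lie inside one of the first $\tau$ frames.

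**Proposition 8.** Let $\beta\in(0,1)$. There is a scheme for the epoch with the following property. For every channel, initial history and message, with probability at least $1-\beta$ it makes no error and, for all $\tau\le T$ and $k\in\mathcal K$, it delivers at least
$$\Psi_k(I_k(\tau))-|I_k(\tau)|(k-k')\log b-O\Big(\sqrt{nF|\mathcal K|(ab)^d}\,\log^{3/2}\frac n\beta\Big) \tag{5}$$
bits by the end of frame $\tau$. The constant is absolute.

In word mode, each of the first $T$ frames generates at most $|\mathcal K|\lceil d\log b\rceil+1$ feedback bits. They may be sent at any time during the next frame.

The transmitter will place bets on the channel output, and the logarithm of its winnings will be converted into delivered bits. We use three standard facts. Relative entropy $D$ is measured in nats.

- **Ville's inequality.** A nonnegative supermartingale starting at 1 ever reaches $z$ with probability at most $1/z$.
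- **Maximal Azuma–Hoeffding inequality.** A martingale starting at 0, with increments lying conditionally in intervals of length 2, exceeds $\sqrt{2T\lambda}$ within $T$ steps with probability at most $e^{-\lambda}$.
- **Pythagorean inequality [15].** If $\nu$ has full support and $\mu^*$ minimizes $D(\cdot\|\nu)$ over a closed convex set, then $D(\mu\|\nu)\ge D(\mu\|\mu^*)+D(\mu^*\|\nu)$ for every $\mu$ in that set.

### 4.1 Fair bets

Put $\Lambda=2\log n$ and $\Gamma=F\Lambda$. An *action* is a triple $u=(k,c,g)$ with
$$k\in\mathcal K,\qquad c\in\mathcal C_{k'},\qquad g:\mathcal Y^{k'}\to n^{-1}\mathbb Z\cap[-\Lambda,\Lambda].$$
To play $u$ in a $k$-block, send $c$ in the first $k'$ positions and a fixed letter afterwards. The *score* is $g(y)$, where $y$ consists of the first $k'$ outputs.

The set $\mathcal U$ of actions has size at most $|\mathcal K|\,(a(2n\Lambda+1))^{b^d}$. Since $a,|\mathcal K|\le n$,
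$$\lambda:=\ln(3|\mathcal U|/\beta)=O(b^d\log(n/\beta)). \tag{6}$$

A distribution $\mu$ on $\mathcal U$ is *fair* if
$$\sum_{c,g}\mu(k,c,g)\,2^{g(y)}\le\mu(k)\qquad\text{for all }k\in\mathcal K,\ y\in\mathcal Y^{k'}.$$
The fair distributions form a compact convex set, which contains the point mass at each $(k,c,0)$.

**Lemma 9.** Let $k\in\mathcal K$, and let $V$ be a channel from $\mathcal C_{k'}$ to $\mathcal Y^{k'}$. Some fair $\mu$ with $\mu(k)=1$ has expected score at least $C(V)-4/n$ on $V$.

*Proof.* Let $Q$ achieve capacity, with output law $Q_Y$. Put
$$G_c(y)=\frac1n+\Big(1-\frac1n\Big)\frac{V(y|c)}{Q_Y(y)+1/(nb^{k'})}.$$
Then $1/n\le G_c\le n^2$ and $\sum_cQ(c)G_c(y)\le1$. Round $\log G_c$ down to a multiple of $1/n$ to get $g_c$. The distribution $\mu(k,c,g_c)=Q(c)$ is fair.

By Jensen's inequality,
$$\sum_yQ_Y(y)\log\Big(1+\frac1{nb^{k'}Q_Y(y)}\Big)\le\log\Big(1+\frac1n\Big).$$
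So the expected score is at least $C(V)-\log\frac{n+1}{n-1}-\frac1n$. This is at least $C(V)-4/n$, since $n\ge4$. ∎

### 4.2 The betting policy

Let $m_{t,k}\le F$ be the number of $k$-blocks inside frame $t$. Put $A=|\mathcal K|a^d$ and $\eta=\sqrt{\lambda/(AT)}$. For $u=(k,c,g)$, define the loss
$$\ell_t(u,y)=\frac12-\frac{m_{t,k}\,g(y)}{2\Gamma}\in[0,1].$$
In frame $t\le T$ the transmitter proceeds as follows.

1. It computes the fair distribution $\mu_t$ that minimizes
$$\Phi_t(\mu)=D(\mu\|{\rm unif})+\eta\sum_{s<t,\ s\equiv t\ ({\rm mod}\ 2)}\langle\mu,\hat\ell_s\rangle .$$

2. Using a uniform seed $\xi_t\in[0,1]$, it draws a length $k_t$ from $\mu_t$. For each $k_t$-block inside the frame, it draws an independent action from $\mu_t(\cdot|k_t)$ and plays it. Elsewhere it sends a fixed letter. Let $S_t$ be the total score of the frame, so $|S_t|\le\Gamma$.

3. For every $k\in\mathcal K$, independent common randomness selects a uniform *probe* among the $k$-blocks inside the frame. The receiver feeds back the first $k'$ outputs of each probe. The transmitter forms $O_t=(k_t,x,y)$ from the first $k_t'$ inputs and outputs of the probe of length $k_t$.

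4. For $o=(k,x,y)$, write $u\sim o$ if $u=(k,c,g)$ with $c(y)=x$. Put $\pi_t(o)=\mu_t\{u:u\sim o\}$. With $y$ the output part of $O_t$, the transmitter sets
$$\hat\ell_t(u)=\frac{\mathbf 1\{u\sim O_t\}\,\ell_t(u,y)}{\pi_t(O_t)+\eta}.$$

Feedback about frame $t$ is first needed in frame $t+2$.

### 4.3 The total score

Up to an additive constant, $\Phi_t$ is a relative entropy to a distribution of full support. Therefore
$$\Phi_t(\mu)\ge\Phi_t(\mu_t)+D(\mu\|\mu_t)\quad\text{for every fair }\mu. \tag{7}$$
In particular, $\mu_t(k)>0$ for all $k\in\mathcal K$.

Let $\mathbb E_t$ and $\mathbb P_t$ denote conditioning on everything before frame $t$. For a $k$-block $i$ inside frame $t$, let $\sigma_i$ be the history at its start, and put
$$V_i=\mathbb E_t[W^k_{\sigma_i}\mid k_t=k].$$
Let $V_{t,k}$ be the average of these $V_i$ over the frame, restricted to the first $k'$ inputs and outputs. Causality makes this restriction well defined. For $o=(k,x,y)$, write $V_t(o)=V_{t,k}(y|x)$. For $u=(k,c,g)$, put
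$$\bar\ell_t(u)=\sum_yV_{t,k}(y|c)\,\ell_t(u,y).$$
Also put $L_t=\frac12-\frac{S_t}{2\Gamma}\in[0,1]$.

Given the earlier frames and $k_t$, the action in a block is independent of the history at the start of that block. The probes are independent of the play in the frame. Hence
$$\mathbb P_t(O_t=o)=\pi_t(o)V_t(o),\qquad \sum_oV_t(o)\le A,\qquad \mathbb E_tL_t=\langle\mu_t,\bar\ell_t\rangle. \tag{8}$$

**Step 1: a deterministic bound.** Put $Z_t=\langle\mu_t,\hat\ell_t-\frac\eta2\hat\ell_t^2\rangle$. Since $\eta\hat\ell_t\le1$ and $\langle\mu_t,\hat\ell_t\rangle\le1$, we have $Z_t\in[0,1]$.

By (7), Jensen's inequality, and $e^{-z}\le1-z+z^2/2$ for $z\ge0$,
$$\Phi_{t+2}(\mu_{t+2})-\Phi_t(\mu_t)\ge D(\mu_{t+2}\|\mu_t)+\eta\langle\mu_{t+2},\hat\ell_t\rangle\ge-\ln\langle\mu_t,e^{-\eta\hat\ell_t}\rangle\ge\eta Z_t .$$
Telescope over odd and even $t$ separately, and use $0\le D(\mu\|{\rm unif})\le\lambda$. For every fair $\mu$ and every $\tau\le T$, this gives
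$$\sum_{t\le\tau}Z_t\le\sum_{t\le\tau}\langle\mu,\hat\ell_t\rangle+2\lambda/\eta. \tag{9}$$

**Step 2: the policy's own loss.** For $o=(k,x,y)$, let $w_t(o)=\sum_{u\sim o}\mu_t(u)\ell_t(u,y)\le\pi_t(o)$. By (8),
$$\mathbb E_t\big[L_t-\langle\mu_t,\hat\ell_t\rangle\big]=\sum_oV_t(o)\frac{\eta\,w_t(o)}{\pi_t(o)+\eta}\le\eta A,$$
$$\mathbb E_t\langle\mu_t,\hat\ell_t^2\rangle\le\sum_oV_t(o)\frac{\pi_t(o)^2}{(\pi_t(o)+\eta)^2}\le A.$$
Since $L_t-Z_t\in[-1,1]$, Azuma–Hoeffding shows that with probability at least $1-\beta/3$, for all $\tau\le T$,
$$\sum_{t\le\tau}(L_t-Z_t)\le\tfrac32\eta AT+\sqrt{2T\lambda}. \tag{10}$$

**Step 3: the competitor's loss.** Fix $u$, and let $z=\eta\mathbf 1\{u\sim O_t\}\ell_t(u,y)/\pi_t(O_t)$. Since $\ell_t\le1$,
$$\eta\hat\ell_t(u)\le z/(1+z)\le\ln(1+z).$$
By (8), $\mathbb E_te^{\eta\hat\ell_t(u)}\le1+\eta\bar\ell_t(u)\le e^{\eta\bar\ell_t(u)}$. Apply Ville's inequality and a union bound. With probability at least $1-\beta/3$, for all $u$ and all $\tau\le T$,
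$$\sum_{t\le\tau}\hat\ell_t(u)\le\sum_{t\le\tau}\bar\ell_t(u)+\lambda/\eta. \tag{11}$$

**Conclusion.** Suppose (10) and (11) hold. With (9) they give, simultaneously for all fair $\mu$ and all $\tau\le T$,
$$\sum_{t\le\tau}L_t\le\sum_{t\le\tau}\langle\mu,\bar\ell_t\rangle+6\sqrt{AT\lambda}. \tag{12}$$

Fix $k$ and $\tau$, and put $I=I_k(\tau)$. Let $V=|I|^{-1}\sum_{i\in I}V_i\in\mathcal V_k(I)$, and let $V'$ be its restriction to the first $k'$ positions. Then $|I|V'=\sum_{t\le\tau}m_{t,k}V_{t,k}$. The chain rule gives $C(V')\ge C(V)-(k-k')\log b$.

Use in (12) the distribution that Lemma 9 provides for $V'$. This yields
$$\sum_{t\le\tau}S_t\ge\Psi_k(I)-|I|(k-k')\log b-4-12\Gamma\sqrt{AT\lambda}. \tag{13}$$
By (6) and $TF\le n$, the last two terms are within the error term of (5).

### 4.4 Converting score into bits

Put
$$\zeta=\log(3T/\beta)+2\Gamma,\qquad\kappa=\lceil\sqrt{T\Gamma\zeta}\,\rceil,\qquad\theta=\kappa+\log(3T/\beta).$$
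Cut the unsent message into packets of $\kappa$ bits. Common randomness supplies independent uniform seeds $\xi_t(w)$ for all $t$ and all $w\in\{0,1\}^\kappa$. While its current packet is $w$, the transmitter runs the policy with seeds $\xi_t(w)$. The policy is not restarted between packets.

The receiver knows the earlier packets, and hence the state of the policy when the current packet began. For each candidate $w$, it replays the policy with seeds $\xi_t(w)$ along the actual outputs and adds up the resulting scores. The replay is well defined for every output sequence.

When some candidate's total first reaches $\theta$ at the end of a frame, the receiver outputs that candidate. It sends an acknowledgement during the next frame, in which the transmitter still uses the old packet. The next packet starts in the frame after that.

**Errors.** Consider an *ideal run*, in which a packet is decoded exactly when the true candidate reaches $\theta$. The real run agrees with it unless, in the ideal run, a wrong candidate reaches $\theta$ no later than the true one.

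Let $w_t$ be the packet in use in frame $t$ of the ideal run. It is determined by earlier frames. So the relabelled seeds $\xi_t(w_t\oplus z)$, $z\in\{0,1\}^\kappa$, are independent and uniform, and they are independent of the probes and the channel's randomness.

The ideal run uses only the seeds with $z=0$. Thus it has exactly the law analysed in §4.3, and it is independent of the seeds with $z\ne0$.

Condition on the entire ideal run, and fix a packet and a wrong candidate. In each replayed frame the outputs are fixed, the distribution $\mu_t$ is fair, and the actions are independent given $k_t$. Hence $2^{\text{total score}}$ is a nonnegative supermartingale starting at 1.

By Ville's inequality, this candidate reaches $\theta$ with probability at most $2^{-\theta}$. There are at most $T$ packets. So the real and ideal runs differ with probability at most $T2^\kappa2^{-\theta}=\beta/3$.

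**Rate.** Suppose $\Pi$ packets have been decoded by the end of frame $\tau$, and put $\Sigma=\sum_{t\le\tau}S_t\le T\Gamma$. The frames of each packet, including its extra frame, score at most $\theta+2\Gamma=\kappa+\zeta$ in total. So $\Sigma\le(\Pi+1)(\kappa+\zeta)$, and
$$\Pi\kappa\ge\Sigma-\frac{T\Gamma\zeta}{\kappa}-\kappa\ge\Sigma-O\big(\sqrt{nF}\log(n/\beta)\big).$$
Together with (13), this proves Proposition 8. Frame $T+1$ carries the last acknowledgement, so both terminals know where to resume in the next epoch. ∎

## 5. Proofs of Theorems 1 and 5

**Proof of Theorem 1.** Epoch $j$ consists of the times in $(2^j,2^{j+1}]$. Send no data before a large constant epoch $j_0$. For $j\ge j_0$, apply Proposition 8 with fresh common randomness and
$$n=2^j,\quad\mathcal K=\{1,\dots,j^2\},\quad F=j^4,\quad T=\lfloor n/F\rfloor-1,\quad\beta=\epsilon2^{-j}.$$
Let $d=d_j$ be the largest integer with $(ab)^d\le2^j/j^{11}$.

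The error term in (5) is then $O(2^j/j)$. The feedback rate in word mode is $O(1/j)$, and increasing $j_0$ puts it below any prescribed rate. With probability at least $1-\epsilon$, the conclusion of the proposition holds in every epoch. Assume that it does.

Let $N$ lie in epoch $J$, which we may assume is large. By (2), $B_N/N\ge0\ge C_{k,N}-\log a$. It therefore suffices to prove the bound with $(1-K_N/k)^+\log b$ in place of $\Delta(k,N)$. For $k>J^2/2$ this also follows from (2), because $K_N/k=O(1/J)$.

Now let $k\le J^2/2$. Count only the epochs with $J-\log J\le j\le J$, and within them only the data frames completed by time $N$. In each such epoch, $k\in\mathcal K$.

The $k$-blocks up to time $N$ that do not lie inside a counted frame have total length $O(N/J)$. Indeed, earlier epochs contribute $O(N/J)$, frame boundaries contribute $O(N/J^2)$, and unused or unfinished frames contribute $O(J^5)$. Summing (5) and using (2) and (3) gives
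$$\frac{B_N}N\ge C_{k,N}-\max_j(1-d_j/k)^+\log b-O(1/J).$$

In the counted epochs, $d_j\ge K_N-O(\log J)$. If $k\le d_j$, then $(1-d_j/k)^+=0$. Otherwise $k\ge K_N/2$, and
$$1-d_j/k\le(1-K_N/k)^++O((\log J)/J).$$
This proves the theorem. ∎

**Proof of Theorem 5.** Take $\mathcal K=\{k\}$ and $d=k$. Let $F=O(k/r_f)$ be the least multiple of $k$ that is at least $(\lceil k\log b\rceil+1)/r_f$. Epoch $j\ge1$ has length $n=2^jF$, with $T=2^j-1$ and $\beta=\epsilon2^{-j}$. Skip the epochs with $n<(ab)^k$. No block crosses a frame boundary.

For $N<F$ the claim follows from (2). For $N\ge F$, every epoch that has started has $n\le2N$. The error terms in (5) therefore sum to $O(\sqrt{NF(ab)^k}\log^{3/2}(N/\epsilon))$.

The uncounted time is at most $\min(N,z)\le\sqrt{Nz}$, where $z=2(ab)^k+O(F\log N)$. Apply (2) and (3). ∎

## 6. The converse

The channel below hides a good code at a secret address. That address looks like pure noise until it has been tried many times, although the code works after every history.

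**Proof of Theorem 3.** Put
$$m=\min(a,b),\qquad r=\lceil\log_{ab}(Nk^2)\rceil,\qquad\ell=k-r,\qquad\gamma=\lceil2\log k\rceil .$$
If $\ell\le\gamma$, then $\Delta(k,N)=O((\log k)/k)$. In that case use the pure-noise channel, whose outputs are independent and uniform, and a one-word code.

Otherwise put
$$s=\min\Big\{k-\gamma,\ \Big\lfloor\frac{(\ell-\gamma)\log b}{\log m}\Big\rfloor\Big\},\qquad e=k-\gamma-s .$$
Since $s\ge\ell-\gamma$, we have $0\le e\le r$. If $a\ge b$, then $e=r$.

**The channel.** Choose an *address* $v\in\mathcal X^e$ uniformly. Choose independent uniform letters $f(x^j,u)\in\mathcal Y$ for all $r<j\le k$, $x^j\in\mathcal X^j$ and $u\in\mathcal Y^r$. Each pair $(v,f)$ defines a channel as follows.

The channel keeps a list, initially empty, with room for $L_0=\lfloor a^{r-e}b^r/k\rfloor$ entries. In each $k$-block, the first $r$ outputs form a fresh uniform string $u$. The *cell* of the block is $(x^r,u)$. The block is *live* if $x^e=v$ and its cell is not on the list.

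- In a live block, the remaining outputs are $y_j=f(x^j,u)$. The cell is then added to the list if there is room.
- In any other block, the remaining outputs are fresh and uniform.

This channel is causal, and its list is determined by the history.

**The code.** Fix $m$ input letters. A codeword consists of $v$, then any $s$ of these letters, then $\gamma$ copies of a fixed letter. Since $r=K_N+O(\log k)$, the rate is
$$\frac{s\log m}k\ge\min\{\log m,\ (1-K_N/k)\log b\}-O\Big(\frac{\log k}k\Big)=\Delta(k,N)-O\Big(\frac{\log k}k\Big).$$
The decoder outputs a codeword $x$ with $f(x^j,u)=y_j$ for all $j>r$, if one exists.

Under a uniform message, the cell is uniform on a set of size $a^{r-e}b^r$. For $a\ge b$ this holds because $e=r$. For $a<b$ it holds because $m=a$ and $r\le e+s$. So after any history, the block fails to be live with probability at most $1/k$.

In a live block, the decoder errs only if another codeword has the same image under $f$. Let $\chi(v,f)$ be the probability of such a collision for a uniform codeword and a uniform $u$. It does not depend on the history. We bound its mean over $f$ according to the first position $i$ at which the other codeword differs.

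- The codewords with $i\le r$ contribute at most $m^sb^{-\ell}\le b^{-\gamma}$ in total.
- For each $i$ with $r<i\le k-\gamma$, there are at most $m^{k-\gamma-i+1}$ codewords. Each collides with probability $b^{-(k-i+1)}$, so they contribute at most $b^{-\gamma}$.

Thus $\mathbb E\chi\le kb^{-\gamma}\le1/k$. The error probability after any history is at most $1/k+\chi(v,f)$.

**The scheme.** Let $\mathbb P_0$ be the law of its run on the pure-noise channel. Under $\mathbb P_0$ the receiver's estimate is independent of the message. So it delivers $\log k$ bits with probability at most $1/k$.

Let $G_v$ be the event that, up to time $N$, at most $L_0$ blocks begin with $v$. On $G_v$ every live cell gets listed, so no entry of $f$ is read twice. After averaging over $f$, the law of the run therefore agrees with $\mathbb P_0$ on $G_v$.

Under $\mathbb P_0$ the run is independent of $v$. Markov's inequality gives
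$$\mathbb E_v\,\mathbb P_0(G_v^c)\le\frac{Na^{-e}}{L_0+1}\le\frac{Nk}{(ab)^r}\le\frac1k .$$
So the scheme's success probability has mean at most $2/k$ over $(v,f)$.

The sum of this success probability and $1/k+\chi(v,f)$ has mean at most $4/k$. Choose $(v,f)$ for which the sum is at most $4/k$. ∎

**Proof of Corollary 4.** Theorem 1 and Lemma 7(i) give
$${\rm Red}(k,N)\le\Delta(k,N)+O\Big(\frac{\log\log N}{\log N}+\frac kN\Big).$$
Once $4/k<1-\epsilon$, Theorem 3 gives ${\rm Red}(k,N)\ge\Delta(k,N)-O((\log k)/k)$.

For $N=(ab)^{\alpha k}$ we have $\Delta=\min\{\log a,(1-\alpha)^+\log b\}$. This function of $\alpha$ is nonincreasing. It equals $\delta$ at $\alpha=1-\delta/\log b$ and is strictly decreasing there. The formula for $n^*$ follows. ∎

## 7. Wide-sense fading memory is not enough

The channel below offers a higher rate to a transmitter that finds a password, and then punishes sustained use of that password. A fixed input sequence rarely triggers the punishment. A universal scheme must trigger it.

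We use a counting bound. For any $\mathcal A\subseteq\mathcal Y^N$,
$$\mathbb P(\text{the scheme delivers }z\text{ bits and }Y^N\in\mathcal A)\le|\mathcal A|2^{-z}. \tag{14}$$
Indeed, given all of the scheme's randomness, outputs in $\mathcal A$ produce at most $|\mathcal A|$ different estimates.

**Proof of Theorem 6.** Suppose that $(\mathcal S_N)$ has the stated property.

For $v\in\{0,1\}^j$, define a causal map $M_v$ on blocks of length $8j$. Call a block *open* if its first $j$ inputs equal $v$. The map always copies the inputs in odd positions. In an open block it also copies all inputs after position $j$. All other outputs are 0. An open block has $2^{7j}$ possible outputs, and a closed block has at most $2^{4j}$.

**The channel $P$.** We choose times $0=N_0<N_1<\cdots$ below. In stage $j$, which consists of the times in $(N_{j-1},N_j]$, the channel draws a fresh uniform $v_j\in\{0,1\}^j$ and applies $M_{v_j}$ block by block. As soon as at least $N_j/(8j^2)$ open blocks of the stage have been completed, a *trap* is sprung. All remaining outputs of the stage are then 0.

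Given $N_1,\dots,N_{j-1}$ and $v\in\{0,1\}^j$, define a test channel $T_v$. It behaves like $P$ until time $N_{j-1}$, and then applies $M_v$ forever with no trap. It has wide-sense fading memory, with $L=N_{j-1}+8j$, and $C_{\rm IFB}(T_v)\ge7/8$.

There are finitely many such $v$. So we can choose $N_j\ge4jN_{j-1}$, a positive multiple of $32j(j+1)$, such that on every $T_v$ the scheme $\mathcal S_{N_j}$ delivers $\frac{27}{32}N_j$ bits with probability at least $1-\epsilon$. This defines $P$.

**$P$ has wide-sense fading memory.** Stage $j$ has at most $N_j/(8j)$ blocks. For a fixed input sequence, at most $j$ values of $v_j$ therefore spring the trap. This happens with probability at most $j2^{-j}$.

Take $L=N_J$, and let $x,x'$ agree from time $n-L$ on. If $n\le N_J$, they are equal. Otherwise, run both with the same passwords. Their outputs from time $n$ on agree unless, for one of the two inputs, a trap is sprung after stage $J$ or the block containing time $n$ is open. This has probability at most
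$$2\sum_{j>J}j2^{-j}+2^{1-J},$$
which tends to 0 as $J\to\infty$.

**$C_{\rm IFB}(P)\ge1/2$.** Use the length-2 code that sends one bit in each odd position. In stage $j$, each block is in error with probability at most $j2^{-j}$. So its IFB error tends to 0.

**The schemes fail on $P$.** Put $N=N_j$. Let $E$ be the event that at least $N/(8j^2)$ open blocks of stage $j$ are completed by time $N/4$.

On $T_v$, if $E$ fails then the stage has at least $(\frac14-O(1/j))\frac N{8j}$ closed blocks. Count the outputs before the stage, the pattern of open blocks, and the outputs within blocks. This places $Y^N$ in a fixed set whose size has logarithm at most
$$N_{j-1}+\frac N{8j}+\frac78N-3j\Big(\frac14-O(1/j)\Big)\frac N{8j}=\Big(\frac{25}{32}+O(1/j)\Big)N .$$
By (14) and the choice of $N_j$, the event $E$ has probability at least $1-\epsilon-o(1)$ on every $T_v$, uniformly in $v$.

Given $v_j=v$, the channel $P$ coincides with $T_v$ in stage $j$ until the trap is sprung. So $E$ has probability at least $1-\epsilon-o(1)$ on $P$ as well.

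On $P$, the event $E$ forces all outputs between times $N/4+1$ and $N$ to be 0. By (14), $\mathcal S_N$ delivers $N/3$ bits with probability at most $\epsilon+o(1)$, which is less than $1-\epsilon$ for large $j$. Since $C_{\rm IFB}(P)\ge1/2$, this is a contradiction. ∎

The reference codes in this proof work after every fixed input past. So the proof also rules out the other change proposed in [1], namely defining the AFB error by the worst past input alone.

## 8. Remarks

**Tree mode can beat the old benchmark.** Let $Z_t$ be independent fair bits. On input $(x',x'')\in\{0,1\}^2$, let the channel output $(y',Z_{t+1})$, where $y'=x''$ if $x'=Z_t$ and $y'$ is a fresh fair bit otherwise. This channel has fading memory.

Without feedback, $H(Y^N|X^N)\ge3N/2$, so $C_{\rm IFB}\le1/2$. A tree code sends $k-1$ bits per block without error after any history. The tree-mode scheme therefore attains rate 1.

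**A step in the proof in [1].** That proof uses the inequality $C(\sum_ip_iW_i)\ge\sum_ip_iC(W_i)-H(p)$, which is false in general. For $i=1,2$, let $W_i$ map $(j,w)\in\{1,2\}\times[M]$ to $w$ if $j=i$, and to a uniform element of $[M]$ otherwise. Each $W_i$ has capacity $\log M$, while their average has capacity at most $\frac12\log M$. The arguments above do not use this inequality, so they also give an independent proof of the theorem of [1].

**Scope.** No computational efficiency is claimed. The converse is a minimax statement over all causal channels, and its hard channel has long memory. For $a\ge b$, that channel satisfies $\phi(k,n)\le2/k$, since two histories behave differently only on cells in their two lists. So in that case the IFB guarantee from Lemma 7(ii) is sharp as well. I do not determine whether the exponent is smaller for channels that act exactly independently on $k$-blocks.
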